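\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sp}{Sp}

\title{\scshape\large On the convergence of Ritz pairs\\ in the Arnoldi method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximate eigenpairs that the Arnoldi method produces for non-normal matrices. For every matrix and starting vector, one of the first $k$ steps yields a Ritz pair whose error is within a factor $k^{3/2}$ of the best allowed by the $k$-th Krylov space. After a Gaussian perturbation of the matrix, such a bound holds at every step, up to a polynomial factor. It follows that, on a complex Ginibre matrix, $k$ steps find the $k-O(\sqrt{N\log N})$ eigenvalues of largest modulus. We also prove that a Gaussian starting vector alone makes Ritz values converge at every step for normal matrices, and that it does not give a polynomial bound in general.
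\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Arnoldi method and two random models}

Let $A$ be a complex $N\times N$ matrix and $v$ a unit vector. The Arnoldi method \cite{Arnoldi} builds an orthonormal basis $v_1,\dots,v_k$ of the Krylov space
$$\K_k=\mathrm{span}(v,Av,\dots,A^{k-1}v)$$
and returns the eigenpairs of the compression $H_k=(v_i^*Av_j)_{i,j\leq k}$. Equivalently, it returns the \emph{Ritz pairs} $(\theta,x)$, defined by $0\neq x\in\K_k$ and $(A-\theta)x\perp\K_k$. We denote by $d$ the largest dimension of a Krylov space. At step $d$ all Ritz pairs are exact, so we only consider $k<d$.

Besides the deterministic setting, we treat two ways of introducing randomness.
\begin{enumerate}
\item[(i)] \emph{Gaussian perturbation.} The method is applied to $M=A+\delta G$, where $G$ is a complex Ginibre matrix, with i.i.d.\ centered complex Gaussian entries of variance $1/N$. As $G$ only acts on orthonormal vectors, this amounts to adding an independent Gaussian vector to each product $Av_j$.
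\item[(ii)] \emph{Gaussian starting vector.} The matrix $A$ is left unchanged, and $v$ is a standard complex Gaussian vector, up to normalization.
\end{enumerate}
They are studied in Sections \ref{sec_pert} and \ref{sec_start} respectively.

\subsection{Results}

Let $\la$ be an eigenvalue of $A$, and $y$ a unit vector with $y^*A=\la y^*$ and $y^*v\neq0$. We compare two quantities,
\begin{equation}\label{def}
\eta_k(\la)=\min_{x\in\K_k}\frac{\|(A-\la)x\|}{|y^*x|},
\qquad
\eps_k(\la)=\min_{(\theta,x)\text{ Ritz pair of step }k}\frac{\|(A-\theta)x\|}{|y^*x|},
\end{equation}
where a ratio is infinite if $y^*x=0$.

The second quantity measures the output of the method. Since $(\la-\theta)y^*x=y^*(A-\theta)x$, the minimizing pair satisfies
$$|\theta-\la|\leq\eps_k(\la),\qquad \|(A-\theta)x\|\leq\eps_k(\la)\|x\|.$$

The first quantity measures the Krylov space. Suppose $\la$ is simple, with unit right eigenvector $R$ and condition number $\kappa(\la)=1/|y^*R|$, and let $s_k=\dist(R,\K_k)$. Taking for $x$ the projection of $R$ gives
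$$\eta_k(\la)\leq2\kappa(\la)\|A-\la\|\,s_k\qquad\text{whenever }\kappa(\la)s_k\leq\tfrac12 .$$
If $A$ has an eigenvector matrix with condition number $\kappa_V$, then
\begin{equation}\label{poly}
\eta_k(\la)\leq\frac{\kappa_V}{|y^*v|}\ \min_{\deg f<k,\ f(\la)=1}\ \max_{\mu\in\Sp A}|(\mu-\la)f(\mu)|.
\end{equation}

The convergence of Krylov spaces is well understood \cite{Saad,BER}. For non-Hermitian $A$, the difficulty has been to pass from the space to the Ritz pairs. The general estimate of Jia and Stewart \cite{JS} gives a Ritz value at distance $O(s_k^{1/k})$ from $\la$. This need not tend to zero when $s_k$ decays geometrically. Better estimates, and all those for Ritz vectors, involve the conditioning or the separation of the eigenvalues of $H_k$ \cite{Saad,Jia95,JS}, which are not known in advance. Duintjer Tebbens and Meurant \cite{DM} showed that any sequence of Ritz values is compatible with any spectrum. The behavior of Ritz values is among the open questions collected in \cite[Section 3]{Simons}.

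The existing remedies change the algorithm, by refining the vectors \cite{Jia97} or by randomizing the extraction \cite{Shao}. Compressions to uniformly random subspaces are studied in \cite{Shah}. Our results concern the standard Ritz pairs.

\begin{enumerate}
\item[(i)] \textbf{A bound for every matrix.} Ritz pairs cannot lag behind the Krylov space at all steps.

\begin{theorem}\label{thm_det}
For all $A,v,\la,y$ as above and $1\leq k<d$,
$$\min_{1\leq j\leq k}\eps_j(\la)\leq k^{3/2}\,\eta_k(\la).$$
\end{theorem}

Nothing is assumed about the matrices $H_j$. The closest statement we know concerns linear systems: the best iterate of the full orthogonalization method is nearly as good as GMRES. This was shown by Chen and Meurant \cite{CM}, from the relations of \cite{Brown,CG}.

\item[(ii)] \textbf{Convergence at every step after a Gaussian perturbation.} For any $A$ and $v$, with probability at least $1-p$, all eigenvalues of $M=A+\delta G$ and all steps $2\leq k<N$ satisfy
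\begin{equation}\label{smooth}
\eps_k(\la)\leq\frac{N^{5/2}\|M\|}{\delta\sqrt p}\,\eta_{k-1}(\la).
\end{equation}
This is Theorem \ref{thm_pert}. Corollary \ref{cor} turns it into a bound involving only the eigenvalues of $M$, as in the Hermitian theory.

\item[(iii)] \textbf{Which eigenvalues are found.} This question was answered by Kuijlaars \cite{Kuijlaars} for Hermitian matrices, and by Helsen, Kuijlaars and Van Barel \cite{HKV} for unitary ones. We answer it for the complex Ginibre ensemble. Order the eigenvalues by decreasing modulus. Theorem \ref{thm_gin} states that, with high probability,
$$\eps_k(\la_\ell)\leq\exp\Big(-\frac{(k-\ell)^2}{200N}\Big)\qquad\text{whenever }k-\ell\geq C\sqrt{N\log N}.$$
There are only $k$ Ritz values, so this accounts for nearly all of them.

\item[(iv)] \textbf{The role of a random starting vector.} For Hermitian matrices, a random start is the classical route to convergence guarantees \cite{KW}. Theorem \ref{thm_normal} shows that, for normal matrices, it gives a Ritz value within $\mathrm{poly}(N)\,\eta_{k-1}^2/\mathrm{gap}$ of any simple eigenvalue, at any given step. Theorem \ref{thm_counter} shows that no bound polynomial in $N$ and linear in $\eta_{k-1}$ holds in general, even with $\kappa_V<2$ and a gap of size $1$. The perturbation in (\ref{smooth}) therefore cannot be replaced by a random start.
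\end{enumerate}

All statements concern the unrestarted method in exact arithmetic. They assert that a good Ritz pair exists, and do not exclude other Ritz values far from the spectrum. We have not optimized the polynomial factors.

\subsection{Synoptic table of error bounds}

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|l|}
\hline
Matrix & Starting vector & Bound & Theorem\\ \hline
any $A$ & any & $\min_{j\leq k}\eps_j\leq k^{3/2}\eta_k$ & \ref{thm_det}\\ \hline
$A+\delta G$ & any & $\eps_k\leq\mathrm{poly}(N)\,\|M\|\,\eta_{k-1}/\delta$ & \ref{thm_pert}\\ \hline
$G$ & any & $\eps_k(\la_\ell)\leq e^{-(k-\ell)^2/200N}$ & \ref{thm_gin}\\ \hline
normal $A$ & Gaussian & $\dist(\la,\Sp H_k)\leq\mathrm{poly}(N)\,\eta_{k-1}^2/\mathrm{gap}$ & \ref{thm_normal}\\ \hline
some $A$ with $\kappa_V<2$ & Gaussian & $\dist(\la,\Sp H_k)\geq e^{N^{1/7}}\eta_{k-1}$ & \ref{thm_counter}\\ \hline
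\end{tabular}
\end{center}

\subsection{Method, notations and conventions}

\subsubsection*{Left eigenvectors and Hessenberg form.}

Our method comes from the study of eigenvector overlaps by Chalker and Mehlig \cite{ChM}, Bourgade and Dubach \cite{BD}, and Dubach \cite{Dubach}. There, a left eigenvector of the Schur form is computed one coordinate at a time. Each new column of the matrix enters through a single scalar variable, independent of the past, whose scale is set by the coordinates already computed. We apply this idea to the Hessenberg form, and to the derivative of the left eigenvector with respect to the eigenvalue.

Write $h_{ij}=v_i^*Av_j$ and $b_j=h_{j+1,j}>0$. Let $\pi_k(z)=\det(z-H_k)$. This is the monic polynomial of degree $k$ such that $\pi_k(A)v\perp\K_k$, and it minimizes $\|p(A)v\|$ among monic polynomials of that degree. Put
$$\Pi_k=b_1\cdots b_k=\|\pi_k(A)v\|,\qquad q_k=\pi_k/\Pi_k,\qquad q_0=1.$$
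Then $v_{k+1}=q_k(A)v$, and
\begin{equation}\label{rec}
b_kq_k(z)=zq_{k-1}(z)-\sum_{i=1}^kh_{ik}\,q_{i-1}(z).
\end{equation}
Since $y^*v_{j+1}=q_j(\la)\,y^*v$, the numbers $q_j(\la)$ are the coordinates of a left eigenvector. Their derivatives control both quantities in (\ref{def}).

\begin{lemma}\label{lem_basic}
Let $c=|y^*v|$ and $1\leq k<d$. Set $Q_k=(q_j(\la))_{0\leq j\leq k}$ and $Q_k'=(q_j'(\la))_{0\leq j\leq k}$. Then
$$\frac1{\eps_k(\la)}\geq\frac{c\,|q_k'(\la)|}{k},\qquad\frac1{\eta_k(\la)}=c\,\dist(Q_k',\C Q_k).$$
\end{lemma}

\begin{proof}
For a root $\theta$ of $q_k$, let $f_\theta(z)=q_k(z)/(z-\theta)$ and $x=f_\theta(A)v$. Then $(A-\theta)x=v_{k+1}$, so $(\theta,x)$ is a Ritz pair with
$$\|(A-\theta)x\|=1,\qquad |y^*x|=c\,|f_\theta(\la)|.$$
We have $q_k'=\sum_\theta f_\theta$, with roots counted with multiplicity. Hence some root satisfies $|f_\theta(\la)|\geq|q_k'(\la)|/k$, which is the first claim.

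A vector of $\K_k$ has the form $x=f(A)v$ with $\deg f<k$. The polynomials $g=(z-\la)f$ are exactly the sums $\sum_{j\leq k}a_jq_j$ with $\sum a_jq_j(\la)=0$. Moreover $\|(A-\la)x\|=\|a\|$ and $|y^*x|=c\,|g'(\la)|$. Therefore
$$\frac1{c\,\eta_k(\la)}=\max\Big\{\Big|\sum_j a_jq_j'(\la)\Big|\ :\ \|a\|=1,\ \sum_j a_jq_j(\la)=0\Big\}=\dist(Q_k',\C Q_k).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_det}]
As $q_0'=0$, Lemma \ref{lem_basic} gives
$$\eta_k^{-2}\leq c^2\sum_{j=1}^k|q_j'(\la)|^2\leq\sum_{j=1}^kj^2\eps_j^{-2}\leq k^3\max_{j\leq k}\eps_j^{-2}.\qedhere$$
\end{proof}

To obtain a bound at step $k$ itself, one must show that $|q_k'(\la)|$ is not much smaller than $\dist(Q_{k-1}',\C Q_{k-1})$. In the perturbed model, this follows from the randomness of the $k$-th column.

\subsubsection*{Notations and conventions.}

We write $\langle x,x'\rangle=x^*x'$. A standard complex Gaussian variable has density $\pi^{-1}e^{-|z|^2}$. The Poisson distribution function is denoted by
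$$\mathcal P_m(x)=e^{-x}\sum_{i=0}^m\frac{x^i}{i!}.$$
Ritz values, $\eps_k$ and $\eta_k$ do not depend on the normalization of $v$. The constant $C$ may change from line to line.

\section{Gaussian perturbations}\label{sec_pert}

In this section, all Arnoldi quantities refer to $M=A+\delta G$, and $\sigma=\delta/\sqrt N$. The starting vector is deterministic, or independent of $G$. The auxiliary estimates are in Subsection \ref{est_pert}.

\subsection{Hessenberg form and characteristic polynomials}

The case $A=0$ of the next lemma is the known Hessenberg model of the Ginibre ensemble; see \cite{KV}.

\begin{lemma}\label{lem_columns}
Almost surely $d=N$. Conditionally on the basis $(v_j)$ and on $(b_j)$,
$$h_{ij}=v_i^*Av_j+\sigma\xi_{ij}\qquad(i\leq j),$$
where the $\xi_{ij}$ are i.i.d.\ standard complex Gaussian. If $A=0$, the variables $b_j^2/\sigma^2$ are independent, with Gamma distributions of parameters $N-j$.
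\end{lemma}

\begin{proof}
The unit vector $v_j$ is determined by $Gv_1,\dots,Gv_{j-1}$ and is orthogonal to $v_1,\dots,v_{j-1}$. By induction, conditionally on $Gv_1,\dots,Gv_{j-1}$, the restriction of $G$ to $\K_{j-1}^\perp$ still has its original distribution. So $\sqrt N\,Gv_j$ is conditionally a standard Gaussian vector.

Its coordinates $(\xi_{ij})_{i\leq j}$ along $v_1,\dots,v_j$ are conditionally independent of its projection $w_j$ on $\K_j^\perp$. If $P_j$ denotes the orthogonal projection on $\K_j^\perp$, then
$$b_jv_{j+1}=P_jAv_j+\sigma w_j .$$
Thus $v_{j+1}$, $b_j$ and the conditional law of $w_{j+1}$ depend only on $w_1,\dots,w_j$. It follows that the $\xi_{ij}$ are i.i.d.\ and independent of all the $w_j$. The same formula shows that $b_j>0$ almost surely for $j<N$, and gives the law of $b_j$ when $A=0$.
\end{proof}

In particular $v$ is a cyclic vector, so $y^*v\neq0$ for every left eigenvector $y$. The spectrum of $M$ is almost surely simple.

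\begin{lemma}\label{lem_cofactor}
Let $T_k(z)=\det\big(z-(h_{ij})_{i,j>k}\big)$, with $T_N=1$. The polynomial $\det(z-M)$ is an affine function of $h_{1k},\dots,h_{kk}$, and the coefficient of $h_{ik}$ is
$$-\Pi_{k-1}\,T_k(z)\,q_{i-1}(z).$$
For $k<N$, almost surely no eigenvalue of $M$ is a root of $T_k$.
\end{lemma}

\begin{proof}
Delete row $i$ and column $k$ from $z-H_N$. The result is block triangular, with three diagonal blocks: $z-H_{i-1}$, a triangular block with diagonal $-b_i,\dots,-b_{k-1}$, and the block defining $T_k$. The cofactor is therefore $\pi_{i-1}b_i\cdots b_{k-1}T_k$, which proves the first claim.

In particular, the coefficient of $h_{1N}$ is the nonzero constant $-\Pi_{N-1}$. The polynomial $T_k$ does not involve $h_{1N}$, and this entry has a conditional density by Lemma \ref{lem_columns}. The second claim follows.
\end{proof}

We now take $M=G$, with $v$ uniform on the sphere and independent of $G$. Given an eigenvalue $\la$ with right eigenvector $R$, the first step of the Schur decomposition reads
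$$G=\begin{pmatrix}\la&*\\0&G'\end{pmatrix},\qquad v=\begin{pmatrix}*\\v'\end{pmatrix}\qquad\text{on }\C R\oplus R^\perp .$$
Let $S_j(\la)=\sum_{i=0}^j|q_i(\la)|^2$, where these $q_i$ are the polynomials of the pair $(G',v'/\|v'\|)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{christoffel}
\min_{\deg f\leq j,\ f(\la)=1}\|f(G')v'\|=\|v'\|\,S_j(\la)^{-1/2}.
\end{equation}

\begin{proposition}\label{prop_S}
For $0\leq j\leq N-3$ and $t>0$,
$$\E\,\#\Big\{\la\in\Sp G\ :\ |\la|\leq3,\ \ S_j(\la)\leq\frac t{\mathcal P_{N-1-j}(N|\la|^2)}\Big\}\leq9Nt.$$
\end{proposition}

\begin{proof}
Multiply $G$ by $\sqrt N$, which does not change $S_j$, and set $n=N-1$. We use the partial Schur decomposition (see \cite{EKS} for the method and \cite{Fyodorov} for the complex case). It states that, for $\Psi\geq0$ invariant under unitary changes of basis,
\begin{equation}\label{schur}
\E\sum_\la\Psi(\la,G',v')=\frac1{\pi\,n!}\int_\C e^{-|z|^2}\,\E\big[\,|\det(z-X)|^2\,\Psi(z,X,v')\big]\,\mathrm d^2z .
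\end{equation}
On the right, $X$ is an $n\times n$ matrix with i.i.d.\ standard complex Gaussian entries, independent of $v'$.

Fix $z$, set $x=|z|^2$, and run the Arnoldi method on $(X,v'/\|v'\|)$. Let $\mathcal F_j$ be generated by the first $j$ columns of the Hessenberg form, and put
$$W_j=|\pi_j(z)|^2,\qquad U_j=\Pi_j^2\,S_j(z)\geq W_j .$$
By (\ref{rec}) and Lemma \ref{lem_columns},
$$\pi_{j+1}(z)=z\pi_j(z)+\sqrt{U_j}\,\xi,\qquad U_{j+1}=b_{j+1}^2U_j+W_{j+1}.$$
Here $\xi$ is standard complex Gaussian, $b_{j+1}^2$ is a Gamma variable of parameter $n-j-1$ (with $b_n=0$), and both are independent of $\mathcal F_j$. Hence
$$\E[W_{j+1}\mid\mathcal F_j]=xW_j+U_j,\qquad\E[U_{j+1}\mid\mathcal F_j]=xW_j+(n-j)U_j .$$
By backward induction, with $m=n-j$,
$$\E[W_n\mid\mathcal F_j]=\alpha_mW_j+\beta_mU_j,$$
where $\alpha_m,\beta_m\geq0$ depend only on $m$ and $x$.

Apply this with $j=0$ to a matrix $X_m$ of size $m$. Distinct principal minors are orthogonal in $L^2$, so
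$$\alpha_m+\beta_m=\E|\det(z-X_m)|^2=\sum_{i=0}^m\binom mi\,i!\,x^{m-i}=m!\,e^x\mathcal P_m(x).$$
Since $W_j\leq U_j$ and $\E\,\Pi_j^2=(n-1)!/(m-1)!$, we obtain for every $\Lambda>0$
$$\E\big[W_n\mathbf 1_{S_j(z)\leq\Lambda}\big]\leq\Lambda\,m!\,e^x\mathcal P_m(x)\,\E\,\Pi_j^2\leq\Lambda\,n!\,e^x\mathcal P_m(x).$$
Take $\Lambda=t/\mathcal P_m(x)$ and integrate over $|z|^2\leq9N$ in (\ref{schur}).
\end{proof}

\subsection{Convergence of Ritz pairs}

\begin{theorem}\label{thm_pert}
Let $A$ be any matrix, $\delta>0$ and $M=A+\delta G$. For $2\leq k<N$ and $t>0$,
$$\E\,\#\Big\{\la\in\Sp M\ :\ \eps_k(\la)>\frac{k\sqrt N\,\|M\|}{t\,\delta}\,\eta_{k-1}(\la)\Big\}\leq Nt^2 .$$
In particular, with probability at least $1-p$, (\ref{smooth}) holds for all $\la$ and all $2\leq k<N$.
\end{theorem}

\begin{proof}
Condition on all the variables of Lemma \ref{lem_columns} except $\xi=(\xi_{1k},\dots,\xi_{kk})$. This fixes $q_0,\dots,q_{k-1}$, $T_k$ and all the $b_j$. We write $Q(z)=(q_j(z))_{0\leq j<k}$. By Lemma \ref{lem_cofactor} and (\ref{rec}),
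\begin{align*}
F(z)&:=\det(z-M)=F_0(z)-\sigma\,\Pi_{k-1}T_k(z)\sum_{i=1}^k\xi_{ik}\,q_{i-1}(z),\\
\Phi(z)&:=b_kq_k'(z)=\Phi_0(z)-\sigma\sum_{i=1}^k\xi_{ik}\,q_{i-1}'(z),
\end{align*}
where $F_0$ and $\Phi_0$ do not depend on $\xi$.

Almost surely, the zeros of $F$ are simple and are not roots of $T_k$. Recall also that $q_0=1$. Lemma \ref{lem_KR} then shows that the expected number of eigenvalues with
$$b_k|q_k'(\la)|<t\sigma\,\dist\big(Q'(\la),\C Q(\la)\big)$$
is at most $Nt^2$. For every other eigenvalue, Lemma \ref{lem_basic} gives
$$\eps_k(\la)\leq\frac k{c\,|q_k'(\la)|}\leq\frac{k\,b_k}{t\sigma}\,\eta_{k-1}(\la).$$
Since $b_k\leq\|M\|$, the first claim follows. The second is a union bound over $k$, with $t=\sqrt p/N$.
\end{proof}

\begin{corollary}\label{cor}
Let $\|A\|\leq1$ and $0<\delta\leq1$, and let $v$ be uniform on the sphere. For every $D>0$ there is $C$ such that, for $N$ large, the following holds with probability at least $1-N^{-D}$. For all $2\leq k<N$ and $\la\in\Sp M$,
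$$\eps_k(\la)\leq\frac{N^C}{\delta^2}\ \min_{\deg f\leq k-2,\ f(\la)=1}\ \ \max_{\mu\in\Sp M\setminus\{\la\}}|f(\mu)|.$$
\end{corollary}

\begin{proof}
Combine (\ref{smooth}), (\ref{poly}) and Lemma \ref{lem_cond}.
\end{proof}

For example, suppose that all other eigenvalues of $M$ have modulus at most $(1-\gamma)|\la|$. With $f(z)=(z/\la)^{k-2}$, we get $\eps_k(\la)\leq\epsilon$ at every step $k\geq2+C\gamma^{-1}\log\frac N{\delta\epsilon}$.

\begin{theorem}\label{thm_gin}
Let $M=G$, with eigenvalues ordered so that $|\la_1|\geq\dots\geq|\la_N|$. For every $D>0$ there is $C$ such that, for $N$ large, the following holds with probability at least $1-N^{-D}$. For all $2\leq k<N$ and all $\ell$,
\begin{equation}\label{poisson}
\eps_k(\la_\ell)\leq N^C\,\mathcal P_{N-k+1}(N|\la_\ell|^2)^{1/2},
\end{equation}
and
\begin{equation}\label{rank}
\eps_k(\la_\ell)\leq\exp\Big(-\frac{(k-\ell)^2}{200N}\Big)\qquad\text{if }k-\ell\geq C\sqrt{N\log N}.
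\end{equation}
\end{theorem}

\begin{proof}
By unitary invariance, we may take $v$ uniform and independent of $G$. Fix an eigenvalue $\la$, and let $P$ be the orthogonal projection on $R^\perp$.

We first note that $\|w\|\leq\kappa(\la)\|Pw\|$ for every $w\perp y$. Indeed, writing $w=aR+Pw$ gives $|a|\,|y^*R|\leq\|Py\|\,\|Pw\|$, and $|y^*R|^2+\|Py\|^2=1$.

Apply this to $w=(G-\la)f(G)v$, for which $Pw=(G'-\la)f(G')v'$. With (\ref{christoffel}), we obtain
$$\eta_{k-1}(\la)\leq\frac{2\|G\|\,\kappa(\la)}{|y^*v|}\,S_{k-2}(\la)^{-1/2}.$$
Lemma \ref{lem_cond} bounds the first factor by $N^C$, and gives $|\la|\leq3$. Proposition \ref{prop_S}, with $t=N^{-D-3}$ and a union bound over $k$, bounds the second factor. Together with (\ref{smooth}), this proves (\ref{poisson}).

Kostlan's theorem \cite{Kostlan} states that the set $\{N|\la_i|^2\}$ is distributed as a set of independent Gamma variables $\gamma_1,\dots,\gamma_N$ of parameters $1,\dots,N$. We have $\Pp(\gamma_i\leq i-s)\leq e^{-s^2/2N}$. So, for a suitable $C_1$ and with probability at least $1-N^{-D-1}$,
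$$x_\ell:=N|\la_\ell|^2\geq N-\ell+1-C_1\sqrt{N\log N}\qquad\text{for all }\ell .$$
Let $m=N-k+1$, and suppose that $k-\ell\geq2C_1\sqrt{N\log N}$. Then $x_\ell-m\geq(k-\ell)/2$ and $x_\ell\leq9N$. The Chernoff bound gives
$$\mathcal P_m(x_\ell)^{1/2}\leq\exp\Big(-\frac{(x_\ell-m)^2}{4x_\ell}\Big)\leq\exp\Big(-\frac{(k-\ell)^2}{144N}\Big).$$
Inserting this in (\ref{poisson}) and increasing $C$ proves (\ref{rank}).
\end{proof}

The Ginibre eigenvalues form a determinantal process with density at most $N/\pi$. The probability that two of them lie within distance $s$ is therefore at most $N^2s^2$. For $C$ large, the Ritz values given by (\ref{rank}) are thus distinct, and at most $C\sqrt{N\log N}+1$ Ritz values remain unaccounted for.

\subsection{Gaussian estimates}\label{est_pert}

\begin{lemma}\label{lem_KR}
Let $\xi$ be a standard complex Gaussian vector in $\C^k$, and let
$$F=F_0+\sum_i\xi_if_i,\qquad\Phi=\Phi_0+\sum_i\xi_i\phi_i,$$
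where $F_0,f_i,\Phi_0,\phi_i$ are deterministic polynomials and $F$ has degree $N$. Put $s(z)=\dist(\phi(z),\C f(z))$. The expected number of simple zeros $z$ of $F$ such that $f(z)\neq0$ and $|\Phi(z)|<t\,s(z)$ is at most $Nt^2$.
\end{lemma}

\begin{proof}
Let $\varrho_z$ be the density of $F(z)$ at $0$. By the Kac--Rice formula, the expected number in question is
$$\int_{\{f\neq0\}}\varrho_z\;\E\big[\,|F'(z)|^2\,\mathbf 1_{|\Phi(z)|<ts(z)}\ \big|\ F(z)=0\,\big]\,\mathrm d^2z .$$
Without the indicator, this integral counts all simple zeros with $f\neq0$, and is at most $N$. It is enough to show that the indicator reduces the conditional expectation by a factor $t^2$.

We may assume that $s(z)>0$. Conditionally on $F(z)=0$, the Gaussian variable $\Phi(z)$ has variance $s(z)^2$. We can therefore write
$$\Phi(z)=a_0+s(z)\zeta,\qquad F'(z)=a_1+a_2\zeta+a_3\zeta',$$
with $\zeta,\zeta'$ independent standard complex Gaussians. Let $V=|a_1|^2+|a_2|^2+|a_3|^2$, the conditional mean of $|F'(z)|^2$. By Cauchy--Schwarz,
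$$\E\big[|F'(z)|^2\mid\zeta\big]=|a_1+a_2\zeta|^2+|a_3|^2\leq V(1+|\zeta|^2).$$
The indicator confines $\zeta$ to a disk of area $\pi t^2$, and $(1+|\zeta|^2)e^{-|\zeta|^2}\leq1$. The conditional expectation is thus at most $Vt^2$.
\end{proof}

\begin{lemma}\label{lem_cond}
Let $\|A\|\leq1$ and $0<\delta\leq1$, and let $v$ be uniform and independent of $G$. For every $D>0$ there is $C$ such that, for $N$ large, with probability at least $1-N^{-D}$,
$$\|G\|\leq3,\qquad\max_\la\kappa(\la)\leq\kappa_V\leq N^C/\delta,\qquad\min_\la|y^*v|\geq N^{-C}.$$
\end{lemma}

\begin{proof}
We use three results of Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS}:
\begin{itemize}
\item $\Pp(\|G\|>2\sqrt2+t)\leq2e^{-Nt^2}$;
\item $\kappa_V^2\leq N\sum_\la\kappa(\la)^2$ for the matrix of unit eigenvectors;
\item $\E\sum_{\la\in B}\kappa(\la)^2\leq N^2\,\mathrm{area}(B)/(\pi\delta^2)$ for every open set $B$.
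\end{itemize}
The last one is stated for $\delta<1$ and extends to $\delta=1$ by scaling. Take for $B$ the disk of radius $5$ and apply Markov's inequality. Finally, $\Pp(|y^*v|<t)\leq Nt^2$ for each of the $N$ left eigenvectors, since $v$ is independent of $M$.
\end{proof}

\section{Gaussian starting vector}\label{sec_start}

In this section $A$ is deterministic, and $v$ is a standard complex Gaussian vector, which we do not normalize. The integer $d$ is then almost surely the degree of the minimal polynomial of $A$. The auxiliary estimates are in Subsection \ref{est_start}.

\subsection{Schur form and characteristic polynomials}

Suppose that the first row of the Schur form vanishes off the diagonal, as it does for a normal matrix. After a translation, $\la=0$, and we have an orthogonal decomposition
$$A=0\oplus B,\qquad v=(g,v'),$$
where $B$ is assumed invertible. Fix $2\leq k<d$, and set $u=Bv'$. Let $\tilde\pi$ be the monic polynomial of degree $k-1$ such that $\tilde\pi(B)u$ is orthogonal to $u,\dots,B^{k-2}u$. Let $\tilde q_0,\dots,\tilde q_{k-2}$ be the orthonormal polynomials for the inner product $\langle p(B)u,p'(B)u\rangle$, and put $\tilde S=\sum_{j\leq k-2}|\tilde q_j(0)|^2$. As in (\ref{christoffel}),
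\begin{equation}\label{Stilde}
\tilde S^{-1}=\min_{\deg f\leq k-2,\ f(0)=1}\|f(B)u\|^2=|g|^2\,\eta_{k-1}(0)^2 .
\end{equation}

\begin{lemma}\label{lem_ratio}
Almost surely $\tilde\pi(0)\neq0$. There are functions $a_0,a_1$ of $v'$ alone such that
$$\frac{\pi_k(0)}{\pi_k'(0)}=\frac{a_0}{a_1+|g|^2},\qquad a_0=\frac1{\tilde S}\,\frac{\bar\partial\,\tilde\pi(0)}{\tilde\pi(0)} .$$
Here $\bar\partial$ is the derivative with respect to $\bar s$, at $s=0$, when $v'$ is replaced by $v'+sB^{-1}v'$.
\end{lemma}

\begin{proof}
Up to a nonzero Gram determinant, $\pi_k(z)$ equals
$$\det\big[\langle A^iv,(z-A)A^jv\rangle\big]_{0\leq i,j<k}=F_0(z)+|g|^2z\,F_1(z).$$
Indeed, $g$ only appears in the $(0,0)$ entry. Here $F_0$ is the same determinant for $(B,v')$, and $F_1$ is its minor with $1\leq i,j<k$. Moreover $F_1=\tilde\Gamma\tilde\pi$, where $\tilde\Gamma$ is the Gram determinant of $u,\dots,B^{k-2}u$.

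Now $F_1(0)=\pm\det[\langle B^iu,B^{j+1}u\rangle]_{0\leq i,j\leq k-2}$ is a polynomial in $u$ and $\bar u$. If it vanished identically, then $\det[\langle B^iu,B^{j+1}w\rangle]$ would vanish for all $u$ and $w$, by polarization. Taking $w=B^{-1}u$ would give $\tilde\Gamma\equiv0$, which is false. So $\tilde\pi(0)\neq0$ almost surely, and the first formula holds with
$$a_0=F_0(0)/F_1(0),\qquad a_1=F_0'(0)/F_1(0).$$

In the matrix defining $F_0(0)$, add to column $0$ the combination of the other columns given by the coefficients of $\tilde\pi/\tilde\pi(0)$. Its entries become $-\langle B^iv',\tilde\pi(B)u\rangle/\tilde\pi(0)$, and they vanish for $i\geq1$. Hence
$$a_0=-\langle v',\tilde\pi(B)u\rangle/\tilde\pi(0).$$

Under the stated variation, $u$ becomes $u+sv'$. Apply $\bar\partial$ to the relations $\langle\tilde q_j(B)u,\tilde\pi(B)u\rangle=0$, keeping the polynomials $\tilde q_j$ fixed. This gives
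$$\bar\partial\tilde\pi=-\sum_{j\leq k-2}\langle\tilde q_j(B)v',\tilde\pi(B)u\rangle\,\tilde q_j .$$
The vector $\tilde q_j(B)v'-\tilde q_j(0)v'$ lies in the span of $u,\dots,B^{k-2}u$, so it is orthogonal to $\tilde\pi(B)u$. Evaluating at $0$, we find $\bar\partial\tilde\pi(0)=-\tilde S\,\langle v',\tilde\pi(B)u\rangle$. This is the formula for $a_0$.
\end{proof}

\subsection{Convergence of Ritz values, and its failure}

\begin{theorem}\label{thm_normal}
Let $\la$ be a simple eigenvalue of $A$ with $\kappa(\la)=1$, so that $A=\la\oplus A'$. Put $\Delta=\|(A'-\la)^{-1}\|^{-1}$; for normal $A$, this is the distance from $\la$ to the rest of the spectrum. For $2\leq k<d$ and $0<p<1$, with probability at least $1-p$,
$$\dist(\la,\Sp H_k)\leq\frac{CN^5}{p^4}\,\frac{\eta_{k-1}(\la)^2}{\Delta},$$
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Translate so that $\la=0$ and $B=A'$. Since $\pi_k'(0)/\pi_k(0)=-\sum_\theta1/\theta$, we have
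$$\dist(0,\Sp H_k)\leq k\,|\pi_k(0)/\pi_k'(0)| .$$
The variable $|g|^2$ has density at most $1$ and is independent of $v'$. So $|a_1+|g|^2|\geq p/8$ outside an event of probability $p/4$.

Next, $\tilde\pi(0)=F_1(0)/\tilde\Gamma$ is a ratio of two polynomials of degree at most $2N$ in the real coordinates of $v'$. By Lemma \ref{lem_grad}, its logarithmic gradient has norm at most $CN^{7/2}/p$ outside an event of probability $p/4$. On the complement of that event,
$$\Big|\frac{\bar\partial\tilde\pi(0)}{\tilde\pi(0)}\Big|\leq\frac{CN^{7/2}}p\,\frac{\|v'\|}\Delta .$$
Finally, Markov's inequality gives $|g|^2\leq4/p$ and $\|v'\|^2\leq4N/p$ outside an event of probability $p/2$. The claim follows from Lemma \ref{lem_ratio} and (\ref{Stilde}).
\end{proof}

\begin{theorem}\label{thm_counter}
There are matrices $A$ of arbitrarily large size $N$, and steps $k<N$, with the following properties. We have $\|A\|\leq4$ and $\kappa_V<2$. The eigenvalue $0$ is simple, and all other eigenvalues have modulus at least $1$. With probability tending to $1$,
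$$\dist(0,\Sp H_k)\geq\exp(N^{1/7})\,\eta_{k-1}(0).$$
\end{theorem}

\begin{proof}
\emph{Construction.} Let $m$ be large and $n=m^2(m+1)$. Consider the $n$ points and weights
\begin{equation}\label{rings}
\zeta_i=e^{\ell/m}e^{2\pi\mathrm ia/m^2},\qquad\omega_i=m^{-2}e^{-\ell^2/m},\qquad i=(\ell,a),\quad0\leq\ell\leq m,\quad0\leq a<m^2 .
\end{equation}
We write $\star$ for the index $(m,0)$, so that $\zeta_\star=e$. Put $\chi(z)=\prod_i(z-\zeta_i)$. Choose $\rho_i>0$ so that $\beta_i=\rho_i\zeta_i^2\chi'(\zeta_i)$ satisfies $|\beta_i|^2=\omega_i$.

For small $\tau>0$, let $B$ be diagonal with the $2n$ entries $\zeta_i$ and $\zeta_i(1+\tau\rho_i)$. Let $u_\star$ be the coordinate vector of $\zeta_\star$, and set
$$A=\begin{pmatrix}0&u_\star^*\\0&B\end{pmatrix},\qquad N=2n+1,\qquad k=n+1+m .$$
The matrix $A$ is diagonalized by $\left(\begin{smallmatrix}1&u_\star^*/e\\0&I\end{smallmatrix}\right)$, whose condition number is at most $(1+1/e)^2<2$.

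Write $v=(g_0,(g_i),(g_i'))$ and $\tilde g=g_0-g_\star/e$. For any polynomial $p$,
\begin{equation}\label{norm}
\|p(A)v\|^2=\Big|p(0)\tilde g+\frac{p(\zeta_\star)g_\star}e\Big|^2+\sum_i\Big(|g_ip(\zeta_i)|^2+\big|g_i'\,p\big(\zeta_i(1+\tau\rho_i)\big)\big|^2\Big).
\end{equation}

\emph{The limit $\tau\to0$.} Fix $v$ with $\tilde g$ and all its coordinates nonzero. A monic polynomial of degree $k$ can be written uniquely as $p=z\chi s+\tau r$, with $s$ monic of degree $m$ and $\deg r\leq n$. As a Hermitian form in $(s,r)$, the quantity $\tau^{-2}\|p(A)v\|^2$ converges to
$$\Big|r(0)\tilde g+\frac{r(\zeta_\star)g_\star}e\Big|^2+\sum_i\Big(|g_ir(\zeta_i)|^2+|g_i'|^2\,|r(\zeta_i)+\beta_is(\zeta_i)|^2\Big).$$
This form is positive definite on $\{\deg s\leq m,\ \deg r\leq n\}$. So the pair $(s,r)$ representing $\pi_k$ converges to the minimizer of the limit.

The $n+1$ values $r(0)$ and $r(\zeta_i)$ are free. The minimizer therefore satisfies
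$$r(\zeta_i)=-\frac{|g_i'|^2\,\beta_is(\zeta_i)}{|g_i|^2+|g_i'|^2},\qquad r(0)\tilde g=-\frac{r(\zeta_\star)g_\star}e,$$
and $s$ is the monic orthogonal polynomial of degree $m$ for the measure
\begin{equation}\label{mu}
\mu=\sum_i\omega_iw_i\,\delta_{\zeta_i},\qquad w_i=\frac{|g_i|^2|g_i'|^2}{|g_i|^2+|g_i'|^2}.
\end{equation}

Thus $\pi_k\to z\chi s$ and $\pi_k(0)/\tau\to r(0)$. The modulus of the product of all roots of $\pi_k$ but the smallest tends to $|\chi(0)s(0)|$. Consequently, when $r(0)\neq0$,
$$\liminf_{\tau\to0}\frac{\dist(0,\Sp H_k)}\tau\geq\frac{|r(0)|}{|\chi(0)s(0)|}.$$

To bound $\eta_{k-1}$, use the vector $\chi(A)v\in\K_{k-1}$. The left eigenvector $y^*$ is proportional to $(1,-u_\star^*/e)$, so $|y^*\chi(A)v|\geq|\chi(0)\tilde g|/2$. By (\ref{norm}) with $p=z\chi$,
$$\limsup_{\tau\to0}\frac{\eta_{k-1}(0)}\tau\leq\frac{2\big(\sum_i\omega_i|g_i'|^2\big)^{1/2}}{|\chi(0)\tilde g|}.$$
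Dividing these two bounds, we obtain
\begin{equation}\label{ratio}
\liminf_{\tau\to0}\frac{\dist(0,\Sp H_k)}{\eta_{k-1}(0)}\geq\frac1{2e}\cdot\frac{|g_\star|\,|g_\star'|^2}{|g_\star|^2+|g_\star'|^2}\cdot\frac1{\big(\sum_i\omega_i|g_i'|^2\big)^{1/2}}\cdot\frac{\sqrt{\omega_\star}\,|s(\zeta_\star)|}{|s(0)|}.
\end{equation}

\emph{Conclusion.} The following three bounds hold with probability tending to $1$ as $m\to\infty$.
\begin{itemize}
\item The second factor in (\ref{ratio}) is at least $1/m$, since its law does not depend on $m$.
\item The third factor is at least $m^{-1/2}$, since $\sum_i\omega_i=O(\sqrt m)$.
\item The fourth factor is at least $e^{\sqrt m}/(2m)$, by Lemma \ref{lem_rings}, which also gives $r(0)\neq0$.
\end{itemize}
As $N\sim2m^3$, the product exceeds $2\exp(N^{1/7})$ for large $m$. For each $m$, Fatou's lemma provides a deterministic $\tau>0$ for which the claimed inequality holds with probability $1-o(1)$.
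\end{proof}

\subsection{Gaussian estimates}\label{est_start}

\begin{lemma}\label{lem_grad}
Let $F$ be a nonzero polynomial with complex coefficients, of degree at most $m$, in $n$ independent real centered Gaussian variables of variance $1/2$. For $\Lambda>0$,
$$\Pp\big(\|\nabla F\|>\Lambda|F|\big)\leq2m^2n^{3/2}/\Lambda .$$
\end{lemma}

\begin{proof}
On this event, $|\partial_iF/F|>\Lambda/\sqrt n$ for some $i$. Fix all variables but $x_i$. Then $\partial_iF/F=\sum_j(x_i-t_j)^{-1}$, where the $t_j$ are at most $m$ complex roots. So $x_i$ lies within $m\sqrt n/\Lambda$ of one of them. As $x_i$ has density at most $1$, this has probability at most $2m^2\sqrt n/\Lambda$. Summing over $i$ gives the claim.
\end{proof}

\begin{lemma}\label{lem_rings}
Let $s$ be the monic orthogonal polynomial of degree $m$ for the measure defined by (\ref{rings}) and (\ref{mu}). With probability tending to $1$, $s(\zeta_\star)\neq0$ and
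$$\sqrt{\omega_\star}\,|s(\zeta_\star)|\geq\frac{e^{\sqrt m}}{2m}\,|s(0)| .$$
\end{lemma}

\begin{proof}
Let $e_j(z)=e^{-j^2/2m}z^j$ for $0\leq j\leq m$. The Gram matrix of these polynomials in $L^2(\mu)$ is
$$\Gamma_{ij}=e^{-(i-j)^2/4m}\sum_{\ell=0}^me^{-(\ell-\frac{i+j}2)^2/m}\;\hat w_\ell(j-i),\qquad\hat w_\ell(h)=\frac1{m^2}\sum_aw_{(\ell,a)}\,e^{2\pi\mathrm iah/m^2}.$$
The $w_i$ are i.i.d., with mean $1/3$, and $w_i\leq|g_i|^2$. By Bernstein's inequality, with probability tending to $1$,
$$\big|\hat w_\ell(h)-\tfrac13\mathbf 1_{h=0}\big|\leq m^{-3/4}\qquad\text{for all }\ell\text{ and all }|h|\leq m .$$

On this event, the diagonal entries $\Gamma_{jj}$ are of order $\sqrt m$. Write $\Gamma=\mathrm{diag}(\Gamma)(I-E)$. Then
$$|E_{ij}|\leq Cm^{-3/4}e^{-(i-j)^2/4m},\qquad\text{so that}\qquad\sum_i|E_{ij}|\,e^{|i-j|/\sqrt m}\leq Cm^{-1/4}.$$
Hence $E$ has operator norm $O(m^{-1/4})$ for the norm $\|a\|_*=\sum_j|a_j|e^{(m-j)/\sqrt m}$.

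Since $s$ is orthogonal to $e_0,\dots,e_{m-1}$, it is proportional to $\sum_ja_je_j$, where $a=(I-E)^{-1}\delta_m$ and $\delta_m$ is the last coordinate vector. For large $m$ we have $\|a-\delta_m\|_*\leq1/2$. In particular,
$$\Big|\sum_ja_je_j(0)\Big|=|a_0|\leq e^{-\sqrt m}.$$
On the other hand, $\sqrt{\omega_\star}\,e_j(\zeta_\star)=m^{-1}e^{-(m-j)^2/2m}$. Therefore $\sqrt{\omega_\star}\,|\sum_ja_je_j(\zeta_\star)|\geq1/(2m)$, which concludes the proof.
\end{proof}

\end{document}
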